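\documentclass[11pt]{article}
\usepackage[left=3cm,right=3cm,top=2.4cm,bottom=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,cmll,proof}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\lamp}{\lambda_{\parr}}
\newcommand{\lamf}{\lambda_{\parr}^{+}}
\newcommand{\NLL}{\mathrm{NLL}}
\newcommand{\NMLL}{\mathrm{NMLL}}
\newcommand{\LL}{\mathrm{LL}^2}
\newcommand{\lo}{\multimap}
\newcommand{\ergo}{\Rightarrow}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\close}{\mathsf{close}}
\newcommand{\share}[1]{\mathsf{share}\,\ov{#1}\,}
\newcommand{\call}[1]{\mathsf{call}\,\ov{#1}\,}
\newcommand{\two}[2]{\ov{#1}\,\ov{#2}\,}
\newcommand{\jn}{\mathbin{\Vert}}
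\newcommand{\zero}{\mathbf{0}}
\newcommand{\red}{\mapsto}
\newcommand{\fred}{\rightarrowtail}
\newcommand{\pr}[1]{\llbracket #1\rrbracket}
\newcommand{\nf}[1]{{#1}{\downarrow}}
\newcommand{\hole}{[\;]}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\bu}{^{\bullet}}
\newcommand{\up}{{\uparrow}}

\title{$\with$ means Alternative: Full Second-Order Linear Logic\\ Proofs as Concurrent Functional Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The calculus $\lamp$ of Aschieri and Genco reads proofs of multiplicative linear logic as concurrent functional programs, and normalizes them completely without commuting conversions. Its extension to the exponentials was left open. We extend it to all of second-order classical linear logic, with exponentials, additives and units. The resulting calculus $\lamf$ has subject reduction, progress, the subformula property, strong normalization and confluence. Every reduction rule contracts an introduction against an elimination, and normal forms are unique up to the names of bound variables.
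\end{abstract}

\section{Introduction}

\subsection*{From Proofs to Processes}

Girard \cite{Gir87} proposed linear logic as a logic of parallel computation, and Abramsky \cite{Abr94} asked for a process calculus that would make this precise. Following Bellin and Scott \cite{BS94}, Caires and Pfenning \cite{CP10} and Wadler \cite{Wad12} answered with session-typed $\pi$-calculi. In these calculi, running a process performs only part of cut elimination. The remainder consists of commuting conversions and of steps under prefixes.

\subsection*{The multiplicative case}

Aschieri and Genco \cite{AG20} removed this mismatch for the multiplicative fragment. Their calculus $\lamp$ is typed by a multiple-conclusion natural deduction $\NMLL$, in which each conclusion carries its own term. The variable of an abstraction $\ov x.t$ may occur in another conclusion, and then $\beta$-reduction is a communication. They prove subject reduction, progress, strong normalization and confluence, and show that normal terms have the subformula property. No commuting conversion is needed. They leave the exponentials as an open problem and do not treat additives or quantifiers.

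\subsection*{Limitations}

Several systems go beyond the multiplicatives, each at some cost. The recent $\lambda$-calculus of Barenbaum, Bonelli and Lerena \cite{BBL26} covers the exponentials. It relies on a structural equivalence, and its authors note that it does not extend immediately to the additives. Linear versions of the $\lambda\mu$-calculus \cite{Bie99,Has05} are sequential, and their $\mu$-rules are commuting conversions. The proof nets of Hughes and van Glabbeek \cite{HvG05} have confluent cut elimination for the additives, but no exponentials or units. The sliced structures of Pagani and Tortora de Falco \cite{PT10} give strong normalization for the whole logic, but the invariant maintained there by reduction is acyclicity, which is weaker than being a proof.

The additives are the main obstacle. Take an ordinary lazy pair $\langle k\,m_1,\,k\,m_2\rangle$ and substitute for $k$ an output channel $\ov y.\circ$ whose receiver $y$ is outside the pair. There are now two senders, and the right one depends on a selection that may never be made. If neither sends, the type of $y$ remains in the proof as a detour. If the receiver is pulled into the pair, we have a commuting conversion. If moreover the receiver lies in a second pair, the two pairs can be nested in either order. This is the known failure of confluence for additive boxes \cite{Gir87,Tor03}.

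\subsection*{$\lamf$: a concurrent $\lambda$-calculus for the whole of linear logic}

We define a calculus $\lamf$, with reduction $\red$, and a type system $\NLL$. They contain $\lamp$ and $\NMLL$, with the same terms and the same steps.

\begin{theorem*}
$\NLL$ is sound and complete for second-order classical linear logic. Let $P$ be a program typable in $\NLL$.
\begin{enumerate}
\item Every $\red$-reduct of $P$ is typable with the same sequent.
\item $P$ is free of deadlocks, in the sense of Theorem~\ref{thm:progress}.
\item If $P$ is normal, its sequent has a derivation with the subformula property whose program is $P$.
\item Every reduction of $P$ is finite.
\item $P$ has exactly one normal form, so reduction is confluent.
\end{enumerate}
\end{theorem*}

We know of no earlier syntax for the whole logic that has these properties without commuting conversions. We also determine what happens when the one synchronization built into $\red$ is dropped: (4) and (5) still hold, and (1) fails.

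\subsection*{The Idea}

A program is a formal sum of \emph{alternatives}, which are Girard's additive slices \cite{Gir87} written as terms. In the example above, each alternative has one sender and one receiver, so communication works as in $\lamp$. Each subterm has an \emph{address}, which ignores the alternative it belongs to. A step contracts all the redexes at one address. This is enough to keep the sum a proof.

All the main properties follow from one lemma. We write derivations as commands of a sequential calculus, which is confluent and terminating for standard reasons. The commuting conversions of that calculus leave the program unchanged, and every step of the program lifts to a nonempty reduction of \emph{any} of its commands.

\section{Linear Logic as a Concurrent Functional Calculus}\label{sec:calculus}

\subsection{The calculus $\lamf$}

We use linear variables $x,y,z$, shared variables $a,b$ and type variables $X,Y$. All of these are called \emph{names}.

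\begin{definition}[Types]
\[A,B::= X\ \mid\ \bot\ \mid\ \top\ \mid\ A\lo B\ \mid\ A\parr B\ \mid\ A\with B\ \mid\ {!A}\ \mid\ \forall X A .\]
\end{definition}

As is done for $\otimes$ in \cite{AG20}, the connectives $1,0,\otimes,\oplus,?,\exists$ are defined by duality from $A^\perp:=A\lo\bot$. For instance $A\oplus B:=(A^\perp\with B^\perp)^\perp$ and ${?A}:=({!(A^\perp)})^\perp$.

\begin{definition}[Terms and programs]
A \emph{term} is a variable $x$ or $a$, an introduction or an elimination:
\[
\begin{array}{lll}
\text{introductions}&\text{eliminations}&\\[2pt]
\ov x.t & t\,u&\text{(functions and channels)}\\
t\mid u & \two xy t&\text{(parallel composition)}\\
\circ,\quad t\jn u & \close(t)&\text{(processes without result)}\\
\iota_1 t,\quad \iota_2 t & \pi_1t,\quad \pi_2t&\text{(offer and selection)}\\
{!Q} & \share a t,\quad \call x t&\text{(services)}\\
\ov X.t & t\,B&\text{(type channels)}
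\end{array}
\]
In an elimination, $t$ is the \emph{major} subterm. An \emph{alternative} is a finite list of terms. A \emph{program} is a finite formal sum, that is, a multiset, of alternatives of equal length. The empty sum is $\zero$. In a \emph{box} ${!Q}$, the program $Q$ consists of alternatives of length two.
\end{definition}

The \emph{surface} of an alternative is the part of it that is not inside a box. An overlined name is a \emph{declaration}. A name is declared at most once at the surface of an alternative, and the declaration binds it in the \emph{whole} alternative. We identify alternatives that differ only in their bound names, and we always choose bound names fresh. The terms of $\lamp$ are those built from linear variables with the first three lines above, without $\jn$. There, $\ov x.t$ is also written $\lambda x\,t$ when $x$ occurs in $t$.

\subsection{The Typing System $\NLL$}

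\begin{definition}[Sequents]
A \emph{sequent} has the form $\Theta;\Gamma\ergo P:\vec C$. Here $\Theta$ is a set of hypotheses $a:{!A}$ and $\Gamma$ is a set of hypotheses $x:A$. The list $\vec C$ has one entry for each component of the alternatives of $P$. An entry is a type or the mark $\square$, which is given to the typeless terms $\close(t)$.
\end{definition}

The rules are in Table~\ref{tab:types}. Conclusions may be permuted freely, and $\Theta$ is omitted when it is the same throughout a rule. Most rules treat all alternatives alike. For these we display one generic alternative $t_1:C_1,\dots,t_n:C_n$, and write $\Delta,\Lambda,\Xi$ for parts of it. \emph{The program of the conclusion is then the sum of the displayed alternative over all ways of choosing one alternative in each premise.} Except in $\with\I$, the premises have disjoint linear hypotheses. A program is \emph{typable} if it occurs in a derivable sequent.

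\begin{table}[t]
\hrule
\begin{small}
\[
x:A\ergo x:A\qquad
\vcenter{\infer[\lo\I]{\Gamma\ergo \ov x.t:A\lo B,\Delta}{\Gamma,x:A\ergo t:B,\Delta}}\qquad
\vcenter{\infer[\lo\E]{\Gamma,\Sigma\ergo t\,u:B,\Delta,\Lambda}{\Gamma\ergo t:A\lo B,\Delta&\Sigma\ergo u:A,\Lambda}}
\]
\[
\infer[\parr\I]{\Gamma\ergo t\mid u:A\parr B,\Delta}{\Gamma\ergo t:A,u:B,\Delta}\qquad
\infer[\parr\E]{\Gamma,\Sigma,\Pi\ergo\two xy t:\bot,\Delta,\Lambda,\Xi}{\Gamma\ergo t:A\parr B,\Delta&\Sigma,x:A\ergo\Lambda&\Pi,y:B\ergo\Xi}
\]
\[
\infer[\bot\I]{\Gamma\ergo\circ:\bot,\Delta}{\Gamma\ergo\Delta}\qquad
\infer[\bot\E]{\Gamma\ergo\close(t):\square,\Delta}{\Gamma\ergo t:\bot,\Delta}
\]
\hrule
\[
\infer[\with\I]{\Gamma\ergo \sum_j(\iota_1s_j,\vec u_j)+\sum_k(\iota_2t_k,\vec v_k):A_1\with A_2,\vec C}
{\Gamma\ergo\sum_j(s_j,\vec u_j):A_1,\vec C&\Gamma\ergo\sum_k(t_k,\vec v_k):A_2,\vec C}\qquad
\infer[\with\E]{\Gamma\ergo\pi_it:A_i,\Delta}{\Gamma\ergo t:A_1\with A_2,\Delta}
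\]
\[
\infer[\top\I]{\Gamma\ergo\zero:\top,\vec C}{}\qquad
\infer[\kw{join}]{\Gamma\ergo t\jn u:\bot,\Delta}{\Gamma\ergo t:\bot,u:\bot,\Delta}\qquad
\infer{\Theta,a:{!A};\ \ergo a:{!A}}{}\qquad
\infer[!\I]{\Theta;\ \ergo{!Q}:{!A}}{\Theta;\ \ergo Q:A,\bot}
\]
\[
\infer[\kw{share}]{\Theta;\Gamma,\Sigma\ergo\share a t:\bot,\Delta,\Lambda}{\Theta;\Gamma\ergo t:{!A},\Delta&\Theta,a:{!A};\Sigma\ergo\Lambda}\qquad
\infer[\kw{call}]{\Gamma,\Sigma\ergo\call x t:\bot,\Delta,\Lambda}{\Gamma\ergo t:{!A},\Delta&\Sigma,x:A\ergo\Lambda}
\]
\[
\infer[\forall\I]{\Gamma\ergo\ov X.t:\forall XA,\Delta}{\Gamma\ergo t:A,\Delta}\qquad
\infer[\forall\E]{\Gamma\ergo t\,B:A[B/X],\Delta}{\Gamma\ergo t:\forall XA,\Delta}
\]
\centerline{In $\forall\I$, the variable $X$ is not free in the types of $\Theta,\Gamma,\Delta$.}
\end{small}
\smallskip\hrule
\caption{The rules of $\NLL$. The upper part is the system $\NMLL$ of \cite{AG20}.}\label{tab:types}
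\end{table}

\subsection{Alternatives and Services}

The term $\iota_it$ offers $t$ as option number $i$. The selection $\pi_i$ accepts that offer, and discards any alternative that makes the other one. The two premises of $\with\I$ may put different terms in the side conclusions $\vec C$. A selection made in one process therefore also determines the processes running beside it.

An alternative $(t,u)$ of a box consists of a result $t:A$ and a supporting process $u:\bot$. Several supporting processes can be combined with $\jn$. The term $\share a{!Q}$ broadcasts the service ${!Q}$ to all occurrences of $a$. The term $\call x{!Q}$ starts one session: it sends the result along $x$ and becomes the supporting process. Both eliminations have type $\bot$ and do not enclose their receivers, so they never stand between an introduction and its elimination.

\subsection{The reduction rules of $\lamf$}

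The rules are in Table~\ref{tab:red}, where $\cC\hole$ is an alternative with a hole at its surface. Before applying a rule we give distinct names to all declarations. The substitutions are then literal replacements in the whole alternative, boxes included. The term in the hole on the left is a \emph{redex}. To \emph{contract} it is to replace its alternative by the program on the right, within the sum to which that alternative belongs. This sum may be the whole program or the content of a box. A program is \emph{normal} if it has no redex.

\begin{table}[t]
\hrule
\[
\begin{array}{rcl}
\cC[(\ov x.t)\,u]&\triangleright&\cC[t]\,[u/x]\\[2pt]
\cC[\two xy(t\mid u)]&\triangleright&\cC[\circ]\,[t/x,u/y]\\[2pt]
\cC[\pi_i\,\iota_jt]&\triangleright&\cC[t]\ \text{ if }i=j,\qquad \zero\ \text{ if }i\neq j\\[2pt]
\cC[\share a{!Q}]&\triangleright&\cC[\circ]\,[{!Q}/a]\\[2pt]
\cC[\call x{!\sum_k(t_k,u_k)}]&\triangleright&\sum_k\cC[u_k]\,[t_k/x]\\[2pt]
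\cC[(\ov X.t)\,B]&\triangleright&\cC[t]\,[B/X]
\end{array}
\]
\hrule
\caption{The contraction rules of $\lamf$.}\label{tab:red}
\end{table}

\begin{definition}[Address]
The \emph{address} of an occurrence of a subterm is the path leading to it. It records a component number, and then each constructor crossed together with the number of the argument entered. On entering a box it records which of the two components is entered. It does not record names, types, or the choice of an alternative in a sum. The constructors $\iota_1$ and $\iota_2$ count as different.
\end{definition}

Occurrences with the same address lie under the same number of boxes, and a path determines at most one occurrence at the surface of an alternative. This gives the following fact.
\begin{equation}\label{eq:apart}
\parbox{0.85\textwidth}{Two different occurrences with the same address lie at the surfaces of two different alternatives, neither of which contains the other.}
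\end{equation}

\begin{definition}[Reduction]
We write $P\red P'$ if $P'$ is obtained by choosing an address at which $P$ has a redex and contracting all the redexes at that address. We write $P\fred P'$, and speak of \emph{free reduction}, if $P'$ is obtained by contracting a single redex.
\end{definition}

By \eqref{eq:apart} the contractions in a $\red$-step are independent, so the step is a nonempty sequence of free steps. Neither relation refers to typing. A program typed in $\NMLL$ has one alternative and no boxes, and there the two relations coincide. They are given by the first two lines of Table~\ref{tab:red}, which are the rules of $\lamp$ in the substitution form used in the proofs of \cite{AG20}.

\section{Programming with $\lamf$}

Let $N$ be a type, and let $m,m_1,m_2:N$ and $f_1,f_2:N\lo N$ be closed terms.

\begin{example}[Sending before the selection]
We return to the pair of the introduction. The rule $\with\I$ gives
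\[k:N\lo\bot\ergo\iota_1(k\,m_1)+\iota_2(k\,m_2):\bot\with\bot .\]
We abstract $k$ and apply the result to the channel in $\ \ergo\ov y.\circ:N\lo\bot,\ y:N$. This yields a program of type $\bot\with\bot,\,N$, which reduces as follows:
\begin{align*}
\textstyle\sum_{i=1,2}\big((\ov k.\,\iota_i(k\,m_i))(\ov y.\circ),\ y\big)
&\red\big(\iota_1((\ov y.\circ)m_1),\ y\big)+\big(\iota_2((\ov y.\circ)m_2),\ y\big)\\
&\red(\iota_1\circ,\ m_1)+\big(\iota_2((\ov y.\circ)m_2),\ y\big)\\
&\red(\iota_1\circ,\ m_1)+(\iota_2\circ,\ m_2).
\end{align*}
The first step acts in both alternatives. The other two have different addresses and may be performed in either order. If a client now applies $\pi_2$ to the first component, one step gives $(\circ,m_2)$.
\end{example}

\begin{example}[A shared service with two options]
Let $Q=(\iota_1f_1,\circ)+(\iota_2f_2,\circ)$. A client calls this service twice and selects a different option each time:
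\begin{align*}
&\big((\pi_1x)((\pi_2y)\,m),\ \call x a,\ \call y a,\ \share a{!Q}\big)\\
&\qquad\red\ \big((\pi_1x)((\pi_2y)\,m),\ \call x{!Q},\ \call y{!Q},\ \circ\big)\\
&\qquad\red^2\ \textstyle\sum_{i,j}\big((\pi_1\iota_if_i)((\pi_2\iota_jf_j)\,m),\ \circ,\circ,\circ\big)
\ \red^2\ \big(f_1(f_2\,m),\ \circ,\circ,\circ\big).
\end{align*}
Each of these programs has type $N,\bot,\bot,\bot$.
\end{example}

\section{Soundness and Completeness}

Table~\ref{tab:ll} gives the two-sided sequent calculus $\LL$ for our connectives. The usual rules for the defined connectives are derivable in it. In particular, promotion with side conclusions ${?B}$ is derived by moving them to the left as ${!(B^\perp)}$.

\begin{table}[t]
\hrule
\begin{small}
\[
A\vdash A\qquad \bot\vdash\qquad \Gamma\vdash\top,\Delta\qquad
\frac{\Gamma\vdash\Delta}{\Gamma\vdash\bot,\Delta}\qquad
\frac{\Gamma\vdash A,\Delta\quad\Sigma,A\vdash\Lambda}{\Gamma,\Sigma\vdash\Delta,\Lambda}
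\]
\[
\frac{\Gamma\vdash A,\Delta\quad\Sigma,B\vdash\Lambda}{\Gamma,\Sigma,A\lo B\vdash\Delta,\Lambda}\quad\
\frac{\Gamma,A\vdash B,\Delta}{\Gamma\vdash A\lo B,\Delta}\quad\
\frac{\Gamma,A\vdash\Delta\quad\Sigma,B\vdash\Lambda}{\Gamma,\Sigma,A\parr B\vdash\Delta,\Lambda}\quad\
\frac{\Gamma\vdash A,B,\Delta}{\Gamma\vdash A\parr B,\Delta}
\]
\[
\frac{\Gamma,A_i\vdash\Delta}{\Gamma,A_1\with A_2\vdash\Delta}\quad\
\frac{\Gamma\vdash A,\Delta\quad\Gamma\vdash B,\Delta}{\Gamma\vdash A\with B,\Delta}\quad\
\frac{\Gamma,A[B/X]\vdash\Delta}{\Gamma,\forall XA\vdash\Delta}\quad\
\frac{\Gamma\vdash A,\Delta}{\Gamma\vdash\forall XA,\Delta}\ {\scriptstyle X\notin\mathrm{FV}(\Gamma,\Delta)}
\]
\[
\frac{\Gamma\vdash\Delta}{\Gamma,{!A}\vdash\Delta}\qquad
\frac{\Gamma,{!A},{!A}\vdash\Delta}{\Gamma,{!A}\vdash\Delta}\qquad
\frac{\Gamma,A\vdash\Delta}{\Gamma,{!A}\vdash\Delta}\qquad
\frac{{!\Gamma}\vdash A}{{!\Gamma}\vdash{!A}}
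\]
\end{small}
\hrule
\caption{The sequent calculus $\LL$.}\label{tab:ll}
\end{table}

\begin{proposition}[Soundness]
If $\Theta;\Gamma\ergo P:\vec C$ is derivable in $\NLL$, then $\Theta,\Gamma\vdash\vec C$ is provable in $\LL$ once variables and the marks $\square$ are erased.
\end{proposition}

\begin{proof}
By induction on the derivation. The formulas of $\Theta$ begin with $!$, so they can be weakened at axioms and contracted after rules with several premises. The rules $\kw{join}$ and $\bot\E$ are cuts with $\bot\vdash$. The rule $!\I$ is such a cut followed by promotion. The other introductions are right rules.

Each remaining elimination is a cut on its major premise. For $\lo\E$, $\with\E$ and $\forall\E$, the other side of the cut is the left rule applied to an axiom and, for $\lo\E$, to the minor premise. For $\parr\E$ it is the left rule applied to the two minor premises. For $\kw{call}$ it is dereliction applied to the minor premise, and for $\kw{share}$ it is the minor premise itself. In the last three cases the right rule for $\bot$ follows.
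\end{proof}

\begin{proposition}[Completeness]
If $\Gamma\vdash\vec C$ is provable in $\LL$, then $\emptyset;\Gamma\ergo P:\vec C,\square$ is derivable in $\NLL$ for some $P$.
\end{proposition}

\begin{proof}
Write $\Theta;\Gamma\Vdash\vec C$ if $\Theta;\Gamma\ergo P:\vec C,\bot$ is derivable for some $P$. Because of $\bot\E$, it suffices to show $\emptyset;\Gamma\Vdash\vec C$. Any number of extra conclusions $\bot$ can be turned into exactly one by $\bot\I$ and $\kw{join}$, and we do this silently. A trivial induction shows that $\Theta$ can be enlarged.

The relation $\Vdash$ is closed under cut. Given $\Gamma\Vdash A,\vec C$ and $\Sigma,x:A\Vdash\vec D$, abstract $x$ on the extra $\bot$ of the second sequent, and apply the result to the conclusion $A$ of the first.

We now argue by induction on the proof. The initial sequents are given by the linear axiom and by $\top\I$. The right rules other than promotion are introduction rules. The left rules for $\lo$, $\with$ and $\forall$ are obtained by applying the elimination to an axiom and then cutting. The left rule for $\parr$, dereliction and weakening are $\parr\E$, $\kw{call}$ and $\kw{share}$ with an axiom as major premise. For contraction, cut both hypotheses ${!A}$ against the axiom for one fresh $a:{!A}$, and discharge $a$ by $\kw{share}$ with an axiom as major premise.

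For promotion, let $x_1:{!A_1},\dots,x_n:{!A_n}\Vdash B$. Cuts against the axioms for fresh $a_i:{!A_i}$ give $a_1:{!A_1},\dots,a_n:{!A_n};\ \Vdash B$. This is the premise of $!\I$. Apply that rule, and discharge each $a_i$ by $\kw{share}$ as before.
\end{proof}

\section{Intermezzo: Derivations as Sequential Commands}\label{sec:commands}

A program forgets the order in which its derivation was built. In this section we introduce a notation that remembers it. The notation is a call-by-name $\lambda\mu$-calculus \cite{Par92}, in the style of Curien and Herbelin \cite{CH00}.

\subsection{Commands and their programs}

We label the conclusions of a sequent with distinct \emph{ports} $\alpha,\beta,\gamma$, and write an alternative as a list of entries $\alpha{=}t$. To study free reduction we also allow two \emph{auxiliary rules}, which are not part of $\NLL$:
\[
\frac{\Gamma\ergo P:\vec C\qquad\Gamma\ergo Q:\vec C}{\Gamma\ergo P+Q:\vec C}\qquad\qquad
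\frac{}{\Gamma\ergo\zero:\vec C}
\]

\begin{definition}[Commands]
Commands $c,d,e$, producers $M$ and stacks $K$ are given by
\[
c::=M\star K\ \mid\ c+d\ \mid\ \kw{nil}\qquad\quad
M::=x\ \mid\ a\ \mid\ \mu\alpha.c\ \mid\ V\qquad\quad
K::=\alpha\ \mid\ F\cdot K,
\]
where the \emph{values} $V$ and \emph{frames} $F$ are listed in Table~\ref{tab:commands}. Names and ports written before a dot are bound in the command after it, with ordinary scope. A command is \emph{proper} if it contains neither $+$ nor $\kw{nil}$.
\end{definition}

Commands denote derivations. A producer is a derivation with one distinguished conclusion. A variable is an axiom, and $\mu\alpha.c$ is $c$ with the conclusion $\alpha$ distinguished. A value applies its rule to its subcommands, acting on the bound names and ports, and distinguishes the new conclusion. The command $M\star F_1\cdots F_n\cdot\gamma$ applies the eliminations $F_1,\dots,F_n$ in turn to the distinguished conclusion of $M$, and labels the result $\gamma$. The minor premises are contained in the frames. Finally, $+$ and $\kw{nil}$ are the auxiliary rules.

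A command is \emph{typed} if it comes with a correct derivation of this shape. We write $\pr c$ for the program derived. A stack $K$ \emph{accepts} $A$ if $x\star K$ is typed for a fresh $x:A$.

Every derivation of $\NLL$ is denoted by a proper command. Axioms give $x\star\gamma$ or $a\star\gamma$, introductions give $V\star\gamma$, and eliminations give $(\mu\alpha.c)\star F\cdot\gamma$. Hence \emph{the typable programs are exactly the programs of the proper typed commands.}

Table~\ref{tab:commands} computes $\pr c$ explicitly. A summand of $\pr M$ has the form $(t;\cA)$, where $t$ is the distinguished term and $\cA$ lists the other entries. A summand of $\pr F$ has the form $(E;\cA)$ and a summand of $\pr K$ has the form $(\gamma{=}E;\cA)$, where $E$ is a chain of eliminations around a hole. Each line is summed over all the choices in its last column.

\begin{table}[t]
\begin{small}
\[
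\begin{array}{llll}
\hline
\text{expression}&\text{rule}&\text{summand}&\text{for each}\\ \hline
x,\ a&\text{axioms}&(x;),\ (a;)&\\
\mu\alpha.c&&(t;\cA)&(\alpha{=}t,\cA)\text{ in }\pr c\\ \hline
\kw{lam}(x\alpha.c)&\lo\I&(\ov x.t;\cA)&(\alpha{=}t,\cA)\text{ in }\pr c\\
\kw{all}(X\alpha.c)&\forall\I&(\ov X.t;\cA)&(\alpha{=}t,\cA)\text{ in }\pr c\\
\kw{par}(\alpha\beta.c)&\parr\I&(t\mid u;\cA)&(\alpha{=}t,\beta{=}u,\cA)\text{ in }\pr c\\
\kw{join}(\alpha\beta.c)&\kw{join}&(t\jn u;\cA)&(\alpha{=}t,\beta{=}u,\cA)\text{ in }\pr c\\
\kw{bot}(c)&\bot\I&(\circ;\cA)&\cA\text{ in }\pr c\\
\kw{with}(\alpha_1.c_1,\alpha_2.c_2)&\with\I&(\iota_jt;\cA)&j\in\{1,2\},\ (\alpha_j{=}t,\cA)\text{ in }\pr{c_j}\\
\kw{top}&\top\I&\text{none}&\\
\kw{box}(\alpha\beta.c)&!\I&({!\pr c};)&\\ \hline
\kw{app}(M)&\lo\E&(\hole\,u;\cD)&(u;\cD)\text{ in }\pr M\\
\kw{inst}(B)&\forall\E&(\hole\,B;)&\\
\kw{split}(x.d,y.e)&\parr\E&(\two xy\hole;\cD,\cE)&\cD\text{ in }\pr d,\ \cE\text{ in }\pr e\\
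\kw{end}&\bot\E&(\close(\hole);)&\\
\kw{sel}_i&\with\E&(\pi_i\hole;)&\\
\kw{sh}(a.d)&\kw{share}&(\share a\hole;\cD)&\cD\text{ in }\pr d\\
\kw{req}(x.d)&\kw{call}&(\call x\hole;\cD)&\cD\text{ in }\pr d\\ \hline
\gamma&&(\gamma{=}\hole;)&\\
F\cdot K&&(\gamma{=}E[E'];\cA,\cB)&(E';\cA)\text{ in }\pr F,\ (\gamma{=}E;\cB)\text{ in }\pr K\\
M\star K&&(\gamma{=}E[t],\cA,\cB)&(t;\cA)\text{ in }\pr M,\ (\gamma{=}E;\cB)\text{ in }\pr K\\ \hline
\end{array}
\]
\end{small}
\caption{Programs of commands. The second block lists the values and the third the frames. In addition, $\pr{c+d}=\pr c+\pr d$ and $\pr{\kw{nil}}=\zero$.}\label{tab:commands}
\end{table}

\begin{lemma}[Substitution]\label{lem:subst}
Let $c$ be typed. In each case below the substituted command is typed, and has the stated program. In (1) and (2) we assume that the linear hypotheses and ports of the two expressions are disjoint; the result has all of them except $\alpha$ or $x$.
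\begin{enumerate}
\item If $c$ has a conclusion $\alpha:A$ and $K$ accepts $A$, then $\pr{c[K/\alpha]}=\pr{(\mu\alpha.c)\star K}$.
\item If $c$ has a hypothesis $x:A$ and $M$ has type $A$, then $\pr{c[M/x]}$ is the sum of $(\cA[t/x],\cB)$ over $\cA$ in $\pr c$ and $(t;\cB)$ in $\pr M$.
\item If $c$ has a hypothesis $a:{!A}$ and $V=\kw{box}(\alpha\beta.d)$ has type ${!A}$, then $\pr{c[V/a]}=\pr c[{!\pr d}/a]$.
\item $\pr{c[B/X]}=\pr c[B/X]$, and $B$ replaces $X$ in the sequent.
\end{enumerate}
\end{lemma}

\begin{proof}
We use simultaneous induction on commands, producers, frames and stacks, renaming eigenvariables and enlarging $\Theta$ as needed.

Consider (1) and (2). The cases of $\alpha$ and $x$ themselves are immediate. At $\kw{with}$ and $+$, the port or variable belongs to both premises. Both receive the same new hypotheses and conclusions, so the rule still applies, and the program is the sum of the two parts. At $\kw{top}$ and $\kw{nil}$ the new hypotheses and conclusions are absorbed, and both sides are $\zero$. A box has no linear hypotheses and no side conclusions, so that case does not arise. At every other constructor the port or variable belongs to exactly one constituent and does not occur in the others. The corresponding line of Table~\ref{tab:commands} is linear in that constituent, so the induction hypothesis gives the claim.

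For (3), note that $V$, like the axiom for $a$, has no linear hypotheses, no side conclusions and exactly one summand. It can therefore replace that axiom anywhere. Item (4) is immediate.
\end{proof}

\subsection{Reduction of commands}

The relation $\to$ is the closure under all contexts of the $\mu$-rule
\[(\mu\alpha.c)\star K\to c[K/\alpha],\]
which performs all the commuting conversions, and of six \emph{principal} rules:
\begin{align*}
\kw{lam}(x\alpha.c)\star\kw{app}(M)\cdot K&\to c[M/x][K/\alpha]\\
\kw{par}(\alpha\beta.c)\star\kw{split}(x.d,y.e)\cdot K&\to\kw{bot}\big(e[\,\mu\beta.\,d[\mu\alpha.c/x]\,/y]\big)\star K\\
\kw{with}(\alpha_1.c_1,\alpha_2.c_2)\star\kw{sel}_i\cdot K&\to c_i[K/\alpha_i]\\
\kw{box}(\alpha\beta.c)\star\kw{sh}(a.d)\cdot K&\to\kw{bot}\big(d[\kw{box}(\alpha\beta.c)/a]\big)\star K\\
\kw{box}(\alpha\beta.c)\star\kw{req}(x.d)\cdot K&\to d[\,\mu\alpha.\,c[K/\beta]\,/x]\\
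\kw{all}(X\alpha.c)\star\kw{inst}(B)\cdot K&\to c[B/X][K/\alpha].
\end{align*}
A command is \emph{$\mu$-normal} if the $\mu$-rule applies nowhere in it.

\begin{proposition}\label{prop:commands}
The relation $\to$ preserves typing, with the same hypotheses and conclusion types, and preserves properness. It is confluent, and it is strongly normalizing on typed commands.
\end{proposition}

\begin{proof}
Preservation follows from Lemma~\ref{lem:subst}. The seven rules are left-linear and do not overlap. They thus form an orthogonal combinatory reduction system, and every such system is confluent \cite{KOR93}.

For termination we use a continuation-passing translation, as in \cite{Par97}. The target is the Curry-style system F, whose typable terms are strongly $\beta$-normalizing \cite{GLT89}. Fix a fresh type variable $o$, let $\neg T:=T\to o$, and put
\begin{gather*}
X\bu=X,\qquad\bot\bu=\square\bu=o,\qquad\top\bu=\neg o,\qquad(\forall XA)\bu=\forall X\,\neg\neg A\bu,\\
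(A\lo B)\bu=\neg\neg A\bu\to\neg\neg B\bu,\qquad(A\parr B)\bu=\neg A\bu\to\neg\neg B\bu,\\
({!A})\bu=(A\parr\bot)\bu,\qquad(A\with B)\bu=\neg(\neg\neg A\bu\to\neg\neg B\bu\to o).
\end{gather*}
Let $\up N:=\lambda k.\,kN$ and $I:=\lambda z.z$, and fix variables $g:o\to o\to o$ and $n:o$. Variables and ports are translated by themselves, and
\[(M\star K)\bu=M\bu K\bu,\qquad(\mu\alpha.c)\bu=\lambda\alpha.c\bu,\qquad(c+d)\bu=g\,c\bu d\bu,\qquad\kw{nil}\bu=n.\]
For values and frames we put $V\bu=\up N_V$ and $(F\cdot K)\bu=\lambda v.N_F$, where:
\[
\begin{array}{ll@{\qquad}ll}
V&N_V&F&N_F\\ \hline
\kw{lam}&\lambda x\alpha.c\bu&\kw{app}&v\,M\bu K\bu\\
\kw{all}&\lambda\alpha.c\bu&\kw{inst}&v\,K\bu\\
\kw{par},\kw{box}&\lambda\alpha\beta.c\bu&\kw{split}&\big(\up((\lambda y.e\bu)(\lambda\beta.(\lambda x.d\bu)(\lambda\alpha.v\alpha\beta)))\big)K\bu\\
\kw{join}&(\lambda\alpha\beta.c\bu)II&\kw{end}&K\bu v\\
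\kw{bot}&c\bu&\kw{sel}_i&v\,(\lambda z_1z_2.\,z_iK\bu)\\
\kw{with}&\lambda p.\,p(\lambda\alpha_1.c_1\bu)(\lambda\alpha_2.c_2\bu)&\kw{sh}&\big(\up((\lambda a.d\bu)(\up v))\big)K\bu\\
\kw{top}&I&\kw{req}&(\lambda x.d\bu)(\lambda\alpha.v\alpha K\bu)
\end{array}
\]
By induction, commands receive type $o$, producers of type $A$ receive $\neg\neg A\bu$, and stacks accepting $A$ receive $\neg A\bu$. The translation commutes with substitution for variables and ports, and ignores substitution of types.

A $\mu$-step at the root becomes one $\beta$-step. For a principal redex, $(V\star F\cdot K)\bu$ reduces in two steps to $N_F[N_V/v]$. In each of the six cases, contracting the redexes visible in the table then gives the translation of the right-hand side. Finally, the translation of a command contains the translations of all its subcommands. So every $\to$-step becomes at least one $\beta$-step.
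\end{proof}

We write $\nf c$ for the normal form of a typed command $c$.

\subsection{Lifting steps from programs to commands}

Each occurrence of a constructor in $\pr c$ is produced by one value or frame of $c$. We call it a \emph{copy} of that value or frame. A frame may have many copies, or none. A copy of a principal redex $V\star F\cdot K$ is a subterm whose outermost constructor is a copy of $F$.

\begin{lemma}[Copies]\label{lem:copies}
Let $c$ be typed.
\begin{enumerate}
\item All the copies of a frame of $c$ have the same address.
\item A $\mu$-step does not change $\pr c$.
\item The copies of a principal redex $r$ are redexes. If $c\to c'$ contracts $r$, then $\pr{c'}$ is obtained from $\pr c$ by contracting all the copies of $r$.
\item If $c$ is $\mu$-normal, every redex of $\pr c$ is a copy of a principal redex of $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In each line of Table~\ref{tab:commands}, the place given to an entry, a distinguished term or a hole of a constituent does not depend on the summands chosen. In the line for $\kw{with}$ it depends on $j$, but a given frame lies in only one $c_j$. The claim follows by induction.

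(2) This is Lemma~\ref{lem:subst}(1), since the program of a command depends only on the programs of its constituents.

(3) First suppose that $r=V\star F\cdot K$ is the whole command. We use the letters of the principal rules and of Table~\ref{tab:commands}, and omit the side entries $\cB$ of $K$, which do not change. The left column below gives a generic alternative of $\pr r$. By Lemma~\ref{lem:subst}, the right column summed over the same choices is the program of the reduct.
\[
\begin{array}{l@{\qquad}l}
\gamma{=}E[(\ov x.t)u],\ \cA,\ \cD&\gamma{=}E[t[u/x]],\ \cA[u/x],\ \cD\\
\gamma{=}E[\two xy(t\mid u)],\ \cA,\ \cD,\ \cE&\gamma{=}E[\circ],\ \cA,\ \cD[t/x],\ \cE[u/y]\\
\gamma{=}E[\pi_i\iota_jt],\ \cA&(\gamma{=}E[t],\ \cA)\text{ if }j=i,\text{ and }\zero\text{ otherwise}\\
\gamma{=}E[\share a{!\pr c}],\ \cD&\gamma{=}E[\circ],\ \cD[{!\pr c}/a]\\
\gamma{=}E[\call x{!\sum_k(t_k,u_k)}],\ \cD&\sum_k(\gamma{=}E[u_k],\ \cD[t_k/x])\\
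\gamma{=}E[(\ov X.t)B],\ \cA&\gamma{=}E[t[B/X]],\ \cA[B/X]
\end{array}
\]
The substituted names are bound in $V$ or in $F$, so they occur only in the parts where the substitution is shown. These lines are therefore instances of Table~\ref{tab:red}.

We continue by induction on the context of $r$. For $\kw{box}$ the claim is the definition of contraction inside a box. Every other constructor takes each summand of the constituent containing $r$, places its terms in surrounding terms, and adds entries coming from the other constituents. For $\kw{with}$ and $+$ there are also summands that do not involve that constituent at all. A contraction of a copy of $r$ substitutes only for names bound in $r$, and these do not occur in the added material. Contraction therefore commutes with the construction.

(4) The outermost constructor of a redex is a copy of a frame $F_k$ in some subcommand $M\star F_1\cdots F_n\cdot\gamma$. If $k>1$, its major subterm is an elimination, which is impossible. So $k=1$, and the major subterm is the distinguished term of $M$. This term is an introduction, and $M$ is not of the form $\mu\alpha.d$. Hence $M$ is a value of the kind matching $F_1$.
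\end{proof}

\begin{lemma}[Lifting]\label{lem:lift}
If $c$ is typed and $\pr c\red P'$, then $c\to^+c'$ for some $c'$ with $\pr{c'}=P'$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:commands} and Lemma~\ref{lem:copies}(2), we may assume that $c$ is $\mu$-normal. Let $w$ be the address of the step, and let $r_1,\dots,r_n$ be the principal redexes of $c$ that have a copy at $w$. By items (1) and (4) of Lemma~\ref{lem:copies}, $n\geq1$ and their copies are exactly the redexes at $w$.

No $r_j$ lies inside another $r_i$. Otherwise a copy of $r_j$ would lie within an alternative that has a copy of $r_i$ at its surface, contradicting \eqref{eq:apart}.

Give the first frame of $r_i$ the label $i$, and let its copies inherit the label. Lemma~\ref{lem:copies}(3) holds for labelled expressions, with the same proof. Now contract $r_1$. In the command, this leaves $r_2,\dots,r_n$ untouched. In the program, it rewrites only the alternatives that have the label $1$ at their surface, and by \eqref{eq:apart} these contain no other label. So the copies of $r_2,\dots,r_n$ are the same as before. Contracting $r_2,\dots,r_n$ in turn in the same way, we reach a command whose program is $P'$.
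\end{proof}

\begin{lemma}[Normal programs]\label{lem:normal}
If $c$ is typed and $\pr c$ is normal, then $\pr{\nf c}=\pr c$.
\end{lemma}

\begin{proof}
No principal redex of $c$ has a copy, so by items (2) and (3) of Lemma~\ref{lem:copies} no step from $c$ changes the program. The same then applies to each reduct.
\end{proof}

\section{Subject Reduction}

\begin{theorem}[Subject Reduction]\label{thm:sr}
If $\Theta;\Gamma\ergo P:\vec C$ is derivable in $\NLL$ and $P\red P'$, then $\Theta;\Gamma\ergo P':\vec C$ is derivable in $\NLL$.
\end{theorem}

\begin{proof}
Let $c$ be a proper command denoting the derivation. Lemma~\ref{lem:lift} gives $c\to^+c'$ with $\pr{c'}=P'$. By Proposition~\ref{prop:commands}, $c'$ is proper and has the same hypotheses and conclusion types.
\end{proof}

It is essential that a step acts in all alternatives at once.

\begin{proposition}\label{prop:nosr}
Free reduction does not preserve typability.
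\end{proposition}

\begin{proof}
In a typable program, any two summands carry $\iota_1$ and $\iota_2$ at a common address. This follows by induction on the derivation. Two summands coming from different premises of $\with\I$ have the property by construction. Otherwise they use different summands of one premise, and the rule moves the two occurrences given by the induction hypothesis to the same address.

The program $(\ov x.x)(\iota_1z)+(\ov x.x)(\iota_2z)$ has type $A\with A$ under the hypothesis $z:A$. It reduces freely to $\iota_1z+(\ov x.x)(\iota_2z)$, which lacks the property.
\end{proof}

\section{Progress}

We first check that every message has somewhere to go.

\begin{proposition}[Linearity]\label{prop:lin}
Let $\cA$ be an alternative of the program of a typed command, or of a box inside that program. Every linear variable declared at the surface of $\cA$ has exactly one occurrence besides its declaration, and this occurrence is at the surface of $\cA$. Moreover, no name declared in $t$ occurs in $u$ in a subterm $t\,u$, or in $B$ in a subterm $t\,B$. The names declared by the outermost constructor of $\two xyt$, $\share at$ or $\call xt$ do not occur in $t$.
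\end{proposition}

\begin{proof}
We argue by induction on the derivation, proving also that each variable of $\Gamma$ occurs exactly once in each alternative, at its surface. The rules $\top\I$ and $\kw{nil}$ have no alternatives. Each alternative of $\with\I$ or of a sum comes from one premise. The premise of $!\I$ has no linear hypotheses. In the other rules, the linear hypotheses of the premises are disjoint, and a name bound in one premise, or discharged from it, does not occur in the others. The last two assertions thus hold when the subterm is formed, and later rules do not alter it.
\end{proof}

A normal program may still contain an output, as $\two xyz$ shows. To exclude deadlock we have to say what such an output is waiting for. The \emph{head} of a term is the variable or introduction reached by repeatedly passing to the major subterm. Fix an alternative, with distinct names for all declarations. A name \emph{waits for} the variable $z$ if it is declared by, or inside, an elimination with head $z$. A name is \emph{offered} if it is declared by $\ov x.t$ or $\ov X.t$ and this subterm lies under introductions only. Offered names and free variables form the interface with the environment.

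\begin{theorem}[Progress]\label{thm:progress}
Let $P$ be typable.
\begin{enumerate}
\item Each linear channel on which a redex of $P$ sends has exactly one receiver, which is outside the message.
\item The relation ``waits for'' has no cycles.
\item If $P$ is normal, every declared name is offered, or waits through a finite chain for an offered name or a free variable.
\item If $P$ is derived without $\top\I$, no $\red$-reduct of $P$ is $\zero$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) This is Proposition~\ref{prop:lin}.

(2) We use induction on the derivation. An introduction adds no pair to the relation. Consider an elimination whose major term has a variable $z$ as its head; other eliminations add no pair. The names declared in the major term already wait for $z$. The new pairs lead to $z$ from names declared by the elimination itself or in its argument. Now $z$ is either free or declared in the major premise. Names declared in that premise wait only for one another or for free variables. So no chain leads from $z$ to the source of a new pair. A cycle would thus consist of old pairs, and would lie within one premise.

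(3) By typing, the major subterm of an elimination is never $\close(t)$. Also by typing, an elimination other than $\close$ whose major subterm is an introduction is a redex. So in a normal program, every elimination other than $\close$ has a variable as its head.

Suppose that a declared name waits for nothing. It is then declared by an abstraction $\ov x.t$ or $\ov X.t$, and every elimination around this abstraction is a $\close$. If there is one, take the innermost. Its argument has type $\bot$ and reaches the abstraction through introductions only. This is impossible, because the introductions of type $\bot$ have only arguments of type $\bot$. Hence the name is offered. The claim now follows from (2).

(4) A proper typed command without $\kw{top}$ has a nonzero program, by induction using Table~\ref{tab:commands}. Reduction of commands does not create $\kw{top}$, so Lemma~\ref{lem:lift} gives the claim.
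\end{proof}

\section{The Subformula Property}

As usual, the subformulas of $\forall XA$ include those of every instance $A[B/X]$. For types without quantifiers this is the ordinary notion. A derivation is \emph{analytic} if every type in it is $\bot$ or a subformula of a type in its final sequent.

\begin{theorem}[Subformula Property]\label{thm:sub}
Let $\Theta;\Gamma\ergo P:\vec C$ be derivable in $\NLL$, with $P$ normal. Then this sequent has an analytic derivation. Moreover, every derivation of it that does not use $\top\I$ is analytic.
\end{theorem}

\begin{proof}
Let $c$ denote a derivation of the sequent. By Lemma~\ref{lem:normal}, $\nf c$ is a proper command for the same sequent, with the same program. Let $\mathcal S$ consist of $\bot$ and the subformulas of the sequent. We show by induction that if the sequent of a normal proper command has all its types in $\mathcal S$, then so does its whole derivation.

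The command is $M\star F_1\cdots F_n\cdot\gamma$, where $M$ is a variable or a value. We claim that the type of $M$ is in $\mathcal S$. If $M$ is a variable, its type is that of a hypothesis. If $n=0$, it is the type of $\gamma$. If $M$ is a value and $n>0$, then $M$ and $F_1$ do not form a redex, so by typing $F_1=\kw{end}$ and the type is $\bot$.

A frame that accepts a type in $\mathcal S$ returns $\square$ or a type in $\mathcal S$. Its argument, and the variables it binds, have types in $\mathcal S$ as well. A value or a producer $\mu\alpha.d$ with type in $\mathcal S$ binds only variables and ports with types in $\mathcal S$. Hence the induction hypothesis applies to all the immediate subcommands. This proves the first assertion.

Now suppose that $c$ does not contain $\kw{top}$, and let $c'$ be a $\mu$-normal form of $c$. All the constituents of $c'$ have nonzero programs, so each of its frames has a copy. Since $\pr{c'}=P$ is normal, $c'$ has no principal redex. It is therefore normal, and so analytic. In the absence of $\kw{top}$, the port $\alpha$ of a redex $(\mu\alpha.d)\star K$ occurs in $d$. So a $\mu$-step erases no rule, and every type in the derivation of $c$ occurs in that of $c'$.
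\end{proof}

The restriction in the second assertion is necessary. With $\top\I$, a derivation of the normal program $\zero$ can contain arbitrary detours.

\section{Strong Normalization}\label{sec:sn}

\begin{theorem}[Strong Normalization]\label{thm:sn}
The program of a typed command has no infinite $\red$-reduction. In particular this holds for every typable program.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:lift}, such a reduction would give an infinite reduction of a typed command, contradicting Proposition~\ref{prop:commands}.
\end{proof}

Free reduction needs more work, because two copies of one frame may evolve differently. We use the auxiliary rules to give each copy its own frame. Let $\leadsto$ extend $\to$ with the following steps, allowed in any context.
\begin{itemize}
\item \emph{Pruning}: $d_1+d_2\leadsto d_i$.
\item \emph{Splitting}: $e\leadsto e_1+e_2$. Here $e$ has the form $M\star K$, and $e_i$ is obtained from $e$ by replacing one fixed occurrence of a sum $d_1+d_2$ by $d_i$.
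\end{itemize}
Both steps preserve typing and are stable under substitution.

\begin{lemma}\label{lem:split}
The relation $\leadsto$ is strongly normalizing on typed commands.
\end{lemma}

\begin{proof}
Call a command \emph{terminating} if it has no infinite $\leadsto$-reduction. A sum of two terminating commands is terminating, since the only step at its root is pruning.

We prove that $c$ is terminating by induction on the pair consisting of the maximal length of a $\to$-reduction of $c$ and the size of $c$. Thus all strict subcommands and all $\to$-reducts of $c$ are terminating. The cases of sums and $\kw{nil}$ are clear, so let $c=M\star K$.

Call a step \emph{inner} if it takes place in a strict subcommand. There is no infinite sequence of inner steps from $c$. We show, by well-founded induction along inner steps, that every $c'$ reachable from $c$ by inner steps is terminating. There are three kinds of step from $c'$.
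\begin{itemize}
\item An inner step. Its result is terminating by the second induction hypothesis.
\item A splitting $c'\leadsto e_1+e_2$ at the root. Each $e_i$ is obtained from $c'$ by an inner pruning, so it is terminating. Hence so is the sum.
\item A step $c'\to d'$ at the root. Inner steps change nothing outside the strict subcommands, so $c$ is a redex of the same rule, say $c\to d$. Since $\leadsto$ is stable under substitution and contexts, $d\leadsto^*d'$. The command $d$ is terminating by the first induction hypothesis, and hence so is $d'$.\qedhere
\end{itemize}
\end{proof}

A command is \emph{thin} if each of its $\kw{with}$-values has $\kw{nil}$ as one of its two subcommands. The \emph{outer positions} of a command are the whole command, the body of each box, and the two arguments of each sum in outer position. A command is \emph{separated} if it is thin and all its sums are in outer position.

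\begin{lemma}[Separation]\label{lem:sep}\mbox{}
\begin{enumerate}
\item Every thin typed command $\leadsto^*$-reduces to a separated typed command with the same program.
\item Every typable program is the program of a separated typed command.
\item If $c$ is typed and separated and $\pr c\fred P'$, then $c\to^+c'$ for some thin $c'$ with $\pr{c'}=P'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Among the sums not in outer position, choose one that is contained in no other. Let $e$ be the smallest subcommand in outer position that contains it. Then $e$ is not a sum, and the path from $e$ to the chosen sum crosses no box and no other sum. Whenever the path enters a $\kw{with}$-value, the other subcommand of that value is $\kw{nil}$. By Table~\ref{tab:commands}, $\pr e$ therefore depends linearly on the program of the chosen sum. So the splitting $e\leadsto e_1+e_2$ at that sum preserves the program. It also preserves thinness. By Lemma~\ref{lem:split}, repeating this ends in a separated command.

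(2) Replace each $\kw{with}(\alpha_1.c_1,\alpha_2.c_2)$ by
\[\mu\gamma.\big(\kw{with}(\alpha_1.c_1,\alpha_2.\kw{nil})\star\gamma\ +\ \kw{with}(\alpha_1.\kw{nil},\alpha_2.c_2)\star\gamma\big).\]
This preserves the typing and the program, and produces a thin command. Now apply (1).

(3) Every $\to$-step preserves thinness. A $\mu$-step also preserves separation. Indeed, in $(\mu\alpha.d)\star K$ the command $d$ is not a sum, and every sum in $d$ or $K$ is in outer position because of a box within $d$ or $K$. So we may assume that $c$ is $\mu$-normal.

By induction, a subcommand of $c$ that is not a sum has at most one alternative. Hence no line of Table~\ref{tab:commands} uses a summand twice, and every frame has at most one copy. By Lemma~\ref{lem:copies}(4), the redex contracted in $\pr c$ is the only copy of some principal redex. Contract that principal redex and apply Lemma~\ref{lem:copies}(3).
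\end{proof}

\begin{theorem}[Strong Normalization of free reduction]\label{thm:freesn}
A typable program has no infinite $\fred$-reduction.
\end{theorem}

\begin{proof}
Start from a separated command for the program, given by Lemma~\ref{lem:sep}(2). By items (3) and (1) of that lemma, each free step lifts to a nonempty $\leadsto$-reduction ending in a separated command for the new program. Lemma~\ref{lem:split} concludes the proof.
\end{proof}

\section{Confluence}

\begin{theorem}[Uniqueness of the normal form]\label{thm:cr}
Let $c$ denote a derivation of $P$ in $\NLL$. Every maximal reduction of $P$, for $\red$ or for $\fred$, ends in $\pr{\nf c}$. In particular both relations are confluent on the reducts of $P$.
\end{theorem}

\begin{proof}
Let $d$ be any typed command. By Theorem~\ref{thm:sn}, a maximal $\red$-reduction of $\pr d$ ends in a normal program $N$. By Lemma~\ref{lem:lift}, $d\to^*d'$ with $\pr{d'}=N$. Lemma~\ref{lem:normal} and the confluence of $\to$ give
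\[N=\pr{d'}=\pr{\nf{d'}}=\pr{\nf d}.\]
This proves the claim for $\red$. It also shows that $\pr{\nf d}$ depends only on the program $Q=\pr d$. Denote it by $N(Q)$.

By Lemma~\ref{lem:sep}, every free reduct $Q$ of $P$ is the program of a separated typed command $d$. If $Q\fred Q'$, the same lemma gives $d\to^+d'$ with $\pr{d'}=Q'$. Hence $N(Q')=N(Q)$. By Theorem~\ref{thm:freesn}, a maximal free reduction of $P$ ends in a normal program $Q$, and then $Q=N(Q)=N(P)=\pr{\nf c}$.
\end{proof}

So although free reduction may leave the typable programs, it always returns to them at the end.

\section{Related Work and Conclusions}

\subsection*{$\lamf$ and $\lamp$}

The multiplicative rules, the use of declarations without syntactic scope, and the treatment of $\parr\E$ as an output of type $\bot$ are due to Aschieri and Genco \cite{AG20}. Our rules for services follow the pattern of their $\parr\E$. Their proof of subject reduction moves an elimination up the derivation and then substitutes, which is what a sequence of $\mu$-steps and a principal step do here. Their proofs of termination and confluence depend on the absence of duplication, and we replace them by Lemma~\ref{lem:lift}.

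\subsection*{$\lamf$ and Slices}

Slices go back to Girard \cite{Gir87}. Laurent and Tortora de Falco \cite{LT04} compute with them in polarized linear logic, and prove sequentialization in the absence of cuts. Pagani and Tortora de Falco \cite{PT10} place multisets of slices inside exponential boxes, as we do, and reduce slices independently. Our Theorem~\ref{thm:freesn} is the counterpart for $\lamf$ of their strong normalization theorem, with a different proof. Eliminating a cut simultaneously in all the slices that share it is the approach of Hughes and van Glabbeek \cite{HvG05} for the unit-free multiplicative-additive fragment. Addresses recover that sharing from the program alone, and do so in the presence of boxes, units and quantifiers. As a result, derivability is preserved at every step (Theorem~\ref{thm:sr}) and confluence holds for the whole logic (Theorem~\ref{thm:cr}). The use of formal sums with multilinear term constructors is familiar from the differential $\lambda$-calculus \cite{ER03}.

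\subsection*{$\lamf$ and Sequential Calculi}

We claim no novelty for the commands of Section~\ref{sec:commands} as a calculus. They are close to the linear $\lambda\mu$-calculi of Bierman \cite{Bie99} and Hasegawa \cite{Has05}, and the separation of shared from linear hypotheses is standard \cite{And92,Bar96}. What we use is that programs form a quotient of commands in which the $\mu$-rule disappears and to which termination and confluence descend.

The calculus of \cite{BBL26} has a different aim from ours, namely a single-conclusion system with involutive negation. It covers the multiplicative-exponential fragment. Its basic operation turns a term inside out around the unique occurrence of a variable, and this is the source of its difficulty with the additives.

\subsection*{$\lamf$ and Session-Typed Calculi}

The readings of $\with$ as an offer and of $!$ as a service come from \cite{CP10,Wad12}. In $\lamf$ neither construct blocks. A process may compute and communicate under an offer before the selection is made, and inside a service before it is called. This is why reduction reaches analytic proofs.

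\subsection*{The Cost of Alternatives}

Two features of slices remain in $\lamf$. First, a program can be exponentially larger than its derivation, as is known for slice representations in general \cite{Bag17}. Commands give a compact description, but not a canonical one. Second, the rule for $\top$ yields the empty sum, so the two injections into $\top\oplus\top$, for example, have the same program. We do not know whether a calculus whose terms have size polynomial in their derivations can have all the properties proved here without commuting conversions.

\end{document}
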